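\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Optimal Rank Bounds for Centralizers of Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a minimal exchange of $m$ intervals. We prove that if $\rank(T)>1+\lfloor m/2\rfloor$, then every interval exchange commuting with $T$ is a power of $T$. This removes the infinite distinct orbit condition from a theorem of Bernazzani.

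When that condition does hold, we find the optimal bound for every individual permutation. For each permutation and each prime $p$, we determine exactly the ranks at which $p$ can divide the index of $\langle T\rangle$ in its centralizer. In particular, we classify the permutations for which the infinite distinct orbit condition alone forces a trivial centralizer.
\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) cuts $[0,1)$ into finitely many half-open intervals and reassembles them by translations. Our notation follows \cite{B2}.

\begin{defi}
Let $\pi\in S_m$, and let $\lambda$ belong to the simplex $\Delta_m$ of positive vectors with sum one. Put $\beta_j=\lambda_1+\dots+\lambda_j$ and $\beta_0=0$. The $m$-IET $T=T_{(\pi,\lambda)}$ translates $[\beta_{j-1},\beta_j)$ to position $\pi(j)$. It is \emph{minimal} if all orbits are dense. It satisfies the \emph{infinite distinct orbit condition} (IDOC) if the orbits of $\beta_1,\dots,\beta_{m-1}$ are infinite and pairwise disjoint.
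\end{defi}

For $m\ge2$ the IDOC implies minimality \cite{Keane}. The permutation $\pi$ is \emph{irreducible} if it preserves no set $\{1,\dots,j\}$ with $j<m$, and \emph{separating} if $\pi(j+1)\neq\pi(j)+1$ for all $j$. Each IET has a unique presentation with $\pi$ separating. Its \emph{rank} is the dimension of the $\Q$-span of the $\lambda_j$ in that presentation.

Write $\mathbb G$ for the group of IETs and $C(T)$ for the centralizer of $T$ in $\mathbb G$. Bernazzani \cite{B2} proved that $C(T)=\langle T\rangle$ if $T$ satisfies the IDOC and $\rank(T)>1+\lfloor m/2\rfloor$. We first show that minimality suffices.

\begin{thm}\label{thm:minimal}
If $T$ is a minimal $m$-IET and $\rank(T)>1+\lfloor m/2\rfloor$, then $C(T)=\langle T\rangle$.
\end{thm}

By the examples in \cite[Section 2]{B1}, this bound is optimal for each $m$. For a particular permutation it can be far from optimal. For instance, when $\pi=(321)$ the IDOC gives a trivial centralizer at every rank \cite{B2}. Our second result settles the question, under the IDOC, for all permutations. In the next section we attach to $\pi$ an integer $\kappa\in\{m-1,m-2\}$ and a finite, computable set of \emph{admissible} primes.

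\begin{thm}\label{thm:threshold}
Let $m\geq3$ and let $\pi\in S_m$ be irreducible and separating. Consider the IETs $T=T_{(\pi,\lambda)}$ which satisfy the IDOC.
\begin{enumerate}[(1)]
\item If $\pi$ has no admissible prime, then $C(T)=\langle T\rangle$ for all of them.
\item If $p$ is the least admissible prime, then the ranks of those with $C(T)\neq\langle T\rangle$ are exactly $2,3,\dots,m-\kappa+\kappa/p$.
\end{enumerate}
\end{thm}

\noindent The last number equals $1+\lfloor m/2\rfloor$ precisely when $p=2$. Theorem \ref{thm:threshold} is a consequence of our main result, Theorem \ref{thm:main}. We also extend the result on $(321)$ to any number of intervals.

\begin{cor}\label{cor:reversal}
Let $m\geq 3$ and $\pi(j)=m+1-j$. If $T=T_{(\pi,\lambda)}$ satisfies the IDOC, then $C(T)=\langle T\rangle$.
\end{cor}

We do not determine the best bound for an individual permutation among minimal IETs which fail the IDOC.

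\section{Centralizers and Admissible Primes}

In this section we discuss earlier work, define the admissible primes and state the main result.

Novak \cite[Proposition 5.3]{Novak} showed that $\langle T\rangle$ has finite index in $C(T)$ when $T$ is minimal and the number of discontinuities of $T^n$ grows linearly. His proof lets $C(T)$ act on the orbits of the fundamental discontinuities. Dahmani, Fujiwara and Guirardel \cite{DFG} recast it using minimal models. Bernazzani obtained his theorem by excluding roots \cite{B1} and torsion \cite{B2} separately. We treat both at once, as symmetries of a translation surface. Most of our work goes into the converse problem of constructing commuting maps when $\pi$ is prescribed.

Fix an irreducible separating $\pi\in S_m$ with $m\geq3$. Set $\pi(0)=0$ and $\pi(m+1)=m+1$, and let
$$\sigma(j)=\pi^{-1}(\pi(j)+1)-1,\qquad 0\le j\le m,$$
be Veech's permutation \cite{Veech}. For a cycle $P$ of $\sigma$ put $k(P)=|P\setminus\{0,m\}|$. Call $\pi$ \emph{closed} if $0$ and $m$ lie in the same cycle, and \emph{open} otherwise. In the open case the cycles $P_-\ni0$ and $P_+\ni m$ receive the \emph{charges} $e(P_\pm)=\pm1$. All other charges are zero.

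Let $\Sigma$ be the set of cycles, except that in the closed case we discard the cycle through $0$ if it has $k=1$. The elements of $\Sigma$ are the \emph{singularities}. Since $\pi$ is separating, every uncharged singularity has $k\geq2$. Define $\kappa$ and the genus $g$ by
$$\kappa=\sum_{P\in\Sigma}k(P),\qquad 2g-2=\sum_{P\in\Sigma}(k(P)-1).$$
On $\F_2^m$ consider the quadratic form
\begin{equation}\label{eq:q}
q(x)=\sum_i x_i+\sum_{i<j,\ \pi(i)>\pi(j)}x_ix_j .
\end{equation}
If every $k(P)$ is odd, let $a_0\in\F_2$ be its Arf invariant, the usual spin parity. If every $k(P)+e(P)$ is odd, let $a_1$ be the Arf invariant of $q(x)+\sum x_i$. An equation involving an undefined invariant is regarded as false.

\begin{defi}\label{def:hidden}
A prime $p$ is \emph{hidden} if $\Sigma$ can be partitioned into a set $F$ of size $f\neq1$ and one or more blocks of size $p$ in such a way that:
\begin{enumerate}[(1)]
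\item $k$ is divisible by $p$ on $F$ and is constant on each block;
\item $F=\{P_-,P_+\}$ if $\pi$ is open;
\item $2g-2=p(2g'-2)+f(p-1)$ for an integer $g'$;
\item none of the following holds:
\begin{enumerate}[(a)]
\item $p=2$, $\pi$ is open and $a_1=1$;
\item $p$ is odd, $g'=2$ and $a_0\equiv f(p^2-1)/8\pmod 2$;
\item $p=2$, $g'=2$ and $a_0=1$.
\end{enumerate}
\end{enumerate}
\end{defi}

Case (c) concerns only closed permutations in the stratum component $\mathcal H^{\rm odd}(2,2)$.

The remaining symmetries can be read off directly. Suppose that $\pi$ is closed, and write the part of the cycle from $m$ to $0$ as $m,j_1,\dots,j_a,0$. Cut $[0,1]$ at $\beta_{j_1},\dots,\beta_{j_a}$. For $j=m,j_1,\dots,j_a$, glue the left side of $\beta_j$ to the right side of $\beta_{\sigma(j)}$. This produces a union of circles $D$ on which $T=T_{(\pi,\lambda)}$ acts. If $T$ and $T^{-1}$ have no common discontinuity in $(0,1)$, define the translation surface
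$$M_\lambda=D\times[0,1]\,\big/\,(x,1)\sim(Tx,0).$$

\begin{defi}\label{def:visible}
A prime $p$ is \emph{visible} in each of the following cases:
\begin{enumerate}[(i)]
\item $\pi$ is open, and is the permutation of $S^p$ for an IET $S$ with $(m-1)/p$ discontinuities;
\item $\pi$ is closed, and some $M_\lambda$ has a translation automorphism of order $p$;
\item $p=2$, $\pi$ is closed, and some $M_\lambda$ lies in $\mathcal H^{\rm odd}(2,2)$ and has an involution with derivative $-1$ which exchanges the zeros.
\end{enumerate}
A prime is \emph{admissible} if it is hidden or visible.
\end{defi}

Admissible primes divide $\kappa$. Each of (i)--(iii) amounts to the solvability of one of finitely many rational systems of linear equations and inequalities, so admissibility is decidable.

\begin{thm}\label{thm:main}
Let $p$ be a prime and $r$ an integer. There is an IET $T=T_{(\pi,\lambda)}$ of rank $r$ satisfying the IDOC, with $p$ dividing $[C(T):\langle T\rangle]$, if and only if $p$ is admissible and
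$$2\leq r\leq m-\kappa+\kappa/p .$$
If $p$ is hidden, then for each such $r$ the corresponding vectors $\lambda$ are dense in $\Delta_m$.
\end{thm}

The index is finite by Novak's theorem, so Theorem \ref{thm:threshold} follows at once. As an example, $2$ is hidden for every closed permutation in a principal stratum of genus at least three. For a closed $\pi\in S_{10}$ in $\mathcal H^{\rm odd}(2,2,2)$, the only admissible prime is $3$, and the optimal bound is $4$ instead of $6$.

We prove Theorem \ref{thm:minimal} in Section \ref{sec:fund}. The two directions of Theorem \ref{thm:main} are proved in Sections \ref{sec:nec} and \ref{sec:suff}.

\section{Fundamental Discontinuities and Theorem \ref{thm:minimal}}\label{sec:fund}

In this section $T$ is any minimal $m$-IET with a separating permutation. We call $\beta_0,\dots,\beta_{m-1}$ its \emph{breakpoints}. The fixed set of an element of $C(T)$ is a $T$-invariant finite union of half-open intervals. Hence, as in \cite{B2}, $C(T)$ acts freely on $[0,1)$, and $C(T)/\langle T\rangle$ acts freely on the set of $T$-orbits.

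For $x\in(0,1]$ let $x^-$ be the germ of the left side of $x$. The group $\mathbb G$ acts on these germs. Define
$$W_\pm(x)=\lim_{n\to\pm\infty}T^{-n}\big((T^nx)^-\big).$$
The sequences are eventually constant, and $W_\pm$ are bijections from points to germs, with inverses given by the analogous formula. They commute with each $S\in C(T)$, because $S$ is continuous at $T^nx$ for large $|n|$. Moreover,
\begin{equation}\label{eq:W}
\begin{aligned}
W_+(x)&=x^-&&\text{if no $T^nx$ with $n\geq0$ is a breakpoint,}\\
W_-(x)&=x^-&&\text{if no $T^nx$ with $n<0$ is a breakpoint.}
\end{aligned}
\end{equation}
Call an orbit \emph{singular} if $W_+\neq W_-$ on it. These are the orbits of the fundamental discontinuities of \cite{Novak,B2}, and $C(T)$ permutes them. Let $d$ be their number.

For $G=\langle T\rangle$, the next lemma is contained in \cite[Section 4]{B1}.

\begin{lem}\label{lem:index}
Let $G\le C(T)$ contain $\langle T\rangle$ with finite index. If the breakpoints lie in $b$ orbits of $G$, then $\rank(T)\leq b+1$.
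\end{lem}
\begin{proof}
Let $B$ be the union of these orbits. By \eqref{eq:W}, each element of $G$ is continuous off $B$. Thus $G$ acts on the space $\mathcal F$ of rational-valued right-continuous step functions with jumps in $B$. Identify $\mathcal F$ with $\Q[B]$ by sending $\chi_{[x,1)}$ to $x$. The actions of an element of $G$ on $\mathcal F$ and on the permutation module $\Q[B]$ differ by an operator of finite rank.

Since $\langle T\rangle$ is central of finite index, $G$ has a finite normal subgroup $G_0$ with $G/G_0\cong\Z$. Let $U\in G$ project to a generator, let $\varepsilon\in\Q[G]$ be the average of $G_0$, and put $A=1-U\varepsilon$. On any $\Q[G]$-module, the kernel and cokernel of $A$ are the invariants and the coinvariants.

On $\Q[B]$ these have dimensions $0$ and $b$. A perturbation of finite rank does not change the index of an operator. On $\mathcal F$ the invariants are the constants, by minimality, so the coinvariants have dimension $b+1$. Integration $\mathcal F\to\mathbb R$ factors through the coinvariants, and its image contains every $\lambda_j$.
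\end{proof}

\begin{thm}\label{thm:estimate}
If $d=0$, then $\rank(T)\le 1+m/2$. If $d>0$, then $N=[C(T):\langle T\rangle]$ divides $d$, and
$$\rank(T)\leq 1+\frac dN+\frac{m-d}2 .$$
\end{thm}
\begin{proof}
By \eqref{eq:W}, a singular orbit contains a breakpoint. Suppose that an orbit contains exactly one breakpoint $\beta$. Since $0$ and $T^{-1}0$ are both breakpoints, $\beta$ is neither of them. So $\beta$ is a discontinuity, and
$$W_-(\beta)=\beta^-\neq T^{-1}((T\beta)^-)=W_+(\beta).$$
Consequently at most $(m-d)/2$ nonsingular orbits contain breakpoints.

If $d=0$, apply Lemma \ref{lem:index} to $\langle T\rangle$. If $d>0$, the free action on the singular orbits shows that $N$ divides $d$, and we apply the lemma to $C(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
We may assume that the permutation is separating, since merging intervals only lowers $m$. If $d=0$ or $N\geq2$, Theorem \ref{thm:estimate} gives $\rank(T)\leq1+m/2$.
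\end{proof}

\section{Symmetric Suspensions}

In this section we translate commuting IETs into automorphisms of surfaces. We return to the permutation $\pi$ of Section 2, and we no longer normalize $\lambda$.

Let $X_\lambda$ be Masur's suspension \cite{Masur}. It is glued from a polygon whose top sides are the vectors $\lambda_j+i(\pi(j)-j)$, and whose bottom sides are the same vectors reordered by $\pi$. The first return map of the vertical flow to the horizontal diagonal $I$ is $T_{(\pi,\lambda)}$. A cycle $P$ of $\sigma$ gives a point of cone angle $2k(P)$ half-turns, so we regard $\Sigma$ as a set of marked points. Let $\mathcal C$ be the stratum component containing $X_\lambda$. Whether a component is hyperelliptic is decided after forgetting its regular marked points.

Homology has integer coefficients unless stated otherwise. The intersection pairing $\ip{\cdot}{\cdot}$ makes $H_1(X,\Sigma)$ dual to $H_1(X\setminus\Sigma)$. Put $h_\pi=[I]\in H_1(X_\lambda,\Sigma)$. This class is primitive, and its boundary is $\sum e(P)P$.

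There is a quadratic form $q$ on $H_1(X\setminus\Sigma;\F_2)$ whose value on a simple closed curve is its winding number plus one \cite{Johnson}. On the curves dual to the sides of the polygon, $q$ is given by \eqref{eq:q} and $h_\pi$ by $\sum x_i$; see \cite{Zorich}. On a small loop around $P$ their values modulo two are $k(P)+1$ and $e(P)$. Thus $a_0={\rm Arf}(q)$ and $a_1={\rm Arf}(q+h)$ make sense for any pair $(X,h)$, whenever the form in question descends to $H_1(X;\F_2)$.

\begin{defi}
A \emph{vertical equivalence} is a piecewise affine homeomorphism between translation surfaces which preserves the orientation, the marked set and the form $dx$. Let $\U$ be the set of pairs $(X,h)$ which are vertically equivalent to $(X_\lambda,h_\pi)$ for some $\lambda$. A pair is \emph{$p$-symmetric} if $(X,\Sigma)$ has a translation automorphism $\phi$ of order $p$ with $\phi h=h$.
\end{defi}

Interpolating the forms $dy$ shows that vertically equivalent pairs are joined by a path in the stratum.

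\begin{lem}\label{lem:U}
The set $\U$ is open. It is preserved by deformations which fix the real periods up to a positive factor. If $(X,h)\in\U$ and $c$ is the core of a vertical cylinder, then $\ip hc\neq0$, and $(X,h+n\ip hc c)\in\U$ for all $n\in\Z$.
\end{lem}
\begin{proof}
A small change of the imaginary periods is realized by a vertical equivalence which is affine on the triangles of a triangulation. Rescaling $dx$ rescales $\lambda$. This proves the second assertion.

For openness, triangulate so that a given equivalence $X_\lambda\to X$ is affine on each triangle. Add the same small cocycle to the real parts of the edges on both surfaces. The resulting surfaces are still equivalent, and the first is some $X_{\lambda'}$.

Finally, a closed vertical leaf crosses $I$, always in the same direction, and a Dehn twist in a vertical cylinder is a vertical equivalence.
\end{proof}

The next lemma is a form of the uniqueness principle of Minsky and Weiss \cite{MW}.

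\begin{lem}\label{lem:straight}
A vertical equivalence $\psi$ which preserves all relative periods is homotopic along the leaves, relative to $\Sigma$, to a translation isomorphism.
\end{lem}
\begin{proof}
We have $\psi^*dy=dy+dt$ for a function $t$ vanishing on $\Sigma$. Slide $\psi(z)$ downward by $t(z)$. The resulting map preserves $dx$ and $dy$, and sends each leaf isometrically onto its image under $\psi$.
\end{proof}

\begin{lem}\label{lem:M}
When $M_\lambda$ is defined, it is vertically equivalent to $X_\lambda$, and its absolute class $[dy]$ is Poincar\'e dual to $h_\pi$.
\end{lem}
\begin{proof}
Push the union of the sides of the polygon off the vertices as follows. For $j=m,j_1,\dots,j_a$, join the right end of side $j$ to the left end of side $\sigma(j)+1$, across the bottom corner where they meet. For every other $j$, join sides $j$ and $j+1$ across their top corner. We obtain a transverse copy of $D$, homologous to $I$, with return map $T$.

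This copy meets every vertical saddle connection, since one that avoids the sides would give a common discontinuity of $T$ and $T^{-1}$. We can therefore rescale the flow boxes over $D$ to height one, with the vertices at height one half. The result is $M_\lambda$.
\end{proof}

\begin{prop}\label{prop:toSurface}
Suppose that $T=T_{(\pi,\lambda)}$ satisfies the IDOC and that a prime $p$ divides $[C(T):\langle T\rangle]$. Then $(X_\lambda,h_\pi)$ is vertically equivalent to a $p$-symmetric pair, and $\rank(T)\leq m-\kappa+\kappa/p$.
\end{prop}
\begin{proof}
Choose $S\in C(T)$ of order $p$ modulo $\langle T\rangle$. Choose $K=[u,v]\subset I$ on which $S$ is a translation, such that $u$ and $v$ lie in different orbits and the orbits of $u,v,Su,Sv$ contain no breakpoints. Cut $X_\lambda$ along $K$, and along the vertical rays running backward from $\Sigma\cup\{u,v\}$ until they reach $K$. This divides the surface into flow rectangles over subintervals of $K$.

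No leaf joins two of these marked points, so each vertical side contains exactly one of them. The gluing pattern is therefore determined by the return map and the division points. The division points are exactly the points where the return map or the return time of $T$ is discontinuous. Indeed, a zero breaks the return map, while $u$, $v$ and a charged regular point each break the return time.

Now $S$ carries the return map and return time of $K$ to those of $SK$. Matching the rectangles gives a vertical self-equivalence $\psi$ of $X_\lambda$ extending $S|_K$. The loops which cross one rectangle and close up along $K$ generate $H_1(X_\lambda\setminus\Sigma)$, and $h_\pi$ assigns to each its return time. Hence $\psi h_\pi=h_\pi$.

The map $\psi^p$ preserves $dx$ and sends a dense leaf to itself. Using flow boxes, we see that it moves every point along its leaf by a continuous time $t$. This time vanishes on $\Sigma$, since each separatrix is preserved. Thus $(\psi^p)^*dy=dy+dt$. Replace $dy$ by $\frac1p\sum_{j<p}(\psi^j)^*dy$. We obtain a vertically equivalent surface $X$ whose relative periods are preserved by $\psi$. Lemma \ref{lem:straight} gives an automorphism $\phi$ of $X$ fixing $h_\pi$. It is nontrivial because $S$ fixes no orbit, and $\phi^p=1$ because $\phi^p$ preserves the separatrices.

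Let $(Y,\Sigma')$ be the quotient of $(X,\Sigma)$. The invariant part of $H^1(X,\Sigma;\Q)$ has dimension
$$\dim H^1(Y,\Sigma';\Q)=1+\sum_{P\in\Sigma'}k(P)=1+\kappa/p .$$
Let $\widehat\Sigma$ be $\Sigma$ together with the discarded point, if there is one. The classes in $H^1(X,\widehat\Sigma;\mathbb R)$ with invariant restriction form a rational subspace $L$ of dimension $m-\kappa+\kappa/p$. It contains $[dx]$, whose coordinates in an integral basis are the $\lambda_j$. This bounds the rank.
\end{proof}

\begin{prop}\label{prop:toIET}
Suppose that $(X_{\lambda_0},h_\pi)$ is vertically equivalent to a $p$-symmetric pair $(X,h)$, and let $2\le r\le m-\kappa+\kappa/p$. Arbitrarily near $\lambda_0$ there is $\lambda$ such that $T=T_{(\pi,\lambda)}$ has rank $r$, satisfies the IDOC, and has $[C(T):\langle T\rangle]$ divisible by $p$.
\end{prop}
\begin{proof}
Define $L$ as above. Choose a rational basis $\xi_1,\xi_2,\dots$ of $L$ with $\xi_1$ near $[dx]$ and $\xi_2$ near $[dy]$. Deform $X$ so that
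$$[dx]=\xi_1+t_2\xi_2+\dots+t_r\xi_r,\qquad [dy]=\xi_2,$$
where the $t_j$ are small and $1,t_2,\dots,t_r$ are rationally independent. The pair remains symmetric and remains in $\U$, and the corresponding $T$ has rank $r$. An integral class with zero real period also has zero imaginary period. So there are no vertical saddle connections, and $T$ satisfies the IDOC.

Regard $I$ as a transversal in $X$. The cycle $I-\phi I$ bounds an integral $2$-chain. Along a leaf, the multiplicity $u$ of this chain rises by one at $I$ and falls by one at $\phi I$. For a point $z$ on a regular leaf, let $y$ and $y'$ be the last points of $I$ and $\phi I$ before $z$. The rule $\theta(y')=T^{-u(z)}y$ does not depend on $z$. On each regular leaf it is an order-preserving bijection from the points of $\phi I$ to those of $I$. Since $u$ is bounded and piecewise constant, $S=\theta\phi$ extends to an IET, and it commutes with $T$.

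The map $S$ permutes the orbits as $\phi$ permutes the regular leaves. Hence $S^p\in\langle T\rangle$. If $\phi$ preserved a regular leaf, it would act there as a translation of finite order, and so would be the identity. Thus $S\notin\langle T\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Necessity}\label{sec:nec}

Let $\phi$ be a translation automorphism of $(X,\Sigma)$ of prime order $p$, with $f$ fixed points. Let $\nu:X\to Y$ be the quotient map and let $g'$ be the genus of $Y$. The covering is described by a class $\rho\in H^1(Y\setminus\Sigma';\F_p)$. When $f=0$ we write $\eta\in H_1(Y;\F_p)$ for its dual. We write $\nu^*$ for the full preimage of cycles.

Every fixed point has $p\mid k$. The local monodromies sum to zero, so $f\neq1$. The Riemann--Hurwitz formula is condition (3) of Definition \ref{def:hidden}.

\begin{lem}\label{lem:spin}
Suppose that $a_0(X)$ is defined. If $p$ is odd, then $a_0(X)=a_0(Y)+f(p^2-1)/8$. If $p=2$, then $f=0$ and $a_0(X)=q(\eta)$.
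\end{lem}
\begin{proof}
Let $\vartheta_X$ be half the divisor of the holomorphic form, so that $a_0(X)$ is the parity of $h^0(\vartheta_X)$; see \cite{KZ}. For $p=2$ we have $\nu_*\vartheta_X=\vartheta_Y\oplus(\vartheta_Y\otimes\eta)$, where $\eta$ is viewed as a line bundle of order two. The claim is then the standard identity $q(\eta)\equiv h^0(\vartheta_Y)+h^0(\vartheta_Y\otimes\eta)$.

For odd $p$, the divisor $\vartheta_X$ is $\nu^*\vartheta_Y$ plus $(p-1)/2$ times each fixed point. The eigenspace decomposition has the form $\nu_*\vartheta_X=\bigoplus_{j\in\F_p}\vartheta_Y\otimes L_j$, with $L_0$ trivial. At a fixed point $P$, the bundle $L_j$ is generated by a function of order $[jn_P]$. Here $n_P\in\F_p^*$, and $[\cdot]$ denotes the residue of least absolute value. Thus $L_{-j}=L_j^{-1}$ and $p\deg L_j=-\sum_P[jn_P]$.

By Riemann--Roch, the summands $j$ and $-j$ together contribute $\deg L_j$ modulo two. Summing over $1\le j\le(p-1)/2$ gives $f\,(1+2+\dots+\frac{p-1}2)=f(p^2-1)/8$ modulo two.
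\end{proof}

\begin{lem}\label{lem:open}
An invariant class $h$ with boundary $P_+-P_-$ exists if and only if the fixed points of $\phi$ are exactly $P_+$ and $P_-$. Suppose that such classes exist and that $a_1$ is defined for them. Then $a_1=0$ for all of them if $p=2$, and both values occur if $p$ is odd.
\end{lem}
\begin{proof}
Suppose that $h$ exists. Then $P_\pm$ are fixed. Let $\delta$ be a path in $X\setminus\Sigma$ from a point $z$ to $\phi z$. The number $\ip h{\sum_j\phi^j\delta}$ modulo $p$ is independent of $\delta$, and hence of $z$. Near a fixed point $P$ it is a unit times $e(P)$. Therefore all fixed points are charged.

Conversely, if the fixed points are $P_\pm$, a nonzero multiple of $\rho$ is dual to a simple arc joining their images. So $X$ consists of $p$ copies of $Y$ slit along this arc. The lifts of the arc are homologous, and they give an invariant $h$. Also, $H_1(X)$ is the orthogonal sum of the $p$ translates of a copy $A$ of $H_1(Y)$. For any invariant $h$ it follows that $a_1=p\,{\rm Arf}((q+h)|_A)$. Adding an element of $\nu^*H_1(Y)$ to $h$ changes $(q+h)|_A$ by an arbitrary linear form.
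\end{proof}

\begin{proof}[Proof of necessity]
IETs of rank one are periodic, and Proposition \ref{prop:toSurface} gives the upper bound on $r$. Let $(X,h)$ and $\phi$ be as in that proposition. We must show that $p$ is admissible.

\emph{Case 1: $\phi$ moves a singularity.} Partition $\Sigma$ into the fixed set and the free orbits. The preceding discussion gives conditions (1)--(3) of Definition \ref{def:hidden}. Lemma \ref{lem:open} excludes (a). Lemma \ref{lem:spin} excludes (b), since $\mathcal H(2)$ has odd parity. So $p$ is hidden unless (c) holds.

In case (c), $X$ is an unbranched double cover of a surface $Y\in\mathcal H(2)$. The hyperelliptic involution of $Y$ has two lifts. Both are involutions, and one of them, $\tau$, exchanges the zeros. It acts by $-1$ on the $\phi$-invariant homology, so $\tau h=-h$. Transport $\tau$ to $M_\lambda$, which is defined because of the IDOC. By Lemma \ref{lem:M}, the $\tau$-invariant class $\tau^*[dy]+[dy]$ vanishes on absolute homology. Since $\tau$ acts by $-1$ on all such relative classes, this class is zero. Lemma \ref{lem:straight}, applied to $\tau:M_\lambda\to-M_\lambda$, gives case (iii) of Definition \ref{def:visible}.

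\emph{Case 2: $\phi$ fixes $\Sigma$ pointwise and $\pi$ is closed.} Transport $\phi$ to $M_\lambda$. The class $\phi^*[dy]-[dy]$ vanishes on absolute homology, so it is fixed by $\phi$. Its $p$ translates sum to zero, so it vanishes. Lemma \ref{lem:straight} gives case (ii).

\emph{Case 3: $\phi$ fixes $\Sigma$ pointwise and $\pi$ is open.} By Lemma \ref{lem:open}, $\Sigma=\{P_-,P_+\}$. Write $k_\pm=k(P_\pm)$. The bijection $\Theta=W_+^{-1}W_-$ commutes with $C(T)$, and it is the identity on orbits without breakpoints. For $1\le j<m$, the IDOC and \eqref{eq:W} give
$$\Theta\beta_j=\beta_{\sigma(j)}\ \text{ if }\sigma(j)\neq m,\qquad \Theta\beta_j=T^{-1}\beta_{\sigma(m)}\ \text{ if }\sigma(j)=m .$$
Also $\beta_{\sigma(0)}=T^{-1}0$. Put $z_n=\Theta^n0$ and $w_n=\Theta^{-n-1}\beta_{\sigma(m)}$. Then $Tz_n=z_{n+k_-}$ and $Tw_n=w_{n+k_+}$. The breakpoints are $z_{-k_-},\dots,z_0$ and $w_{-k_+},\dots,w_{-1}$.

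These two sequences are the only nontrivial $\Theta$-orbits. The map $T$ is a positive power of $\Theta$ on the first and a negative power on the second. Hence $C(T)$ preserves each of them and acts on it by shifts. The action is free, so $C(T)$ is cyclic and $T=S^p$ for some $S$.

This $S$ shifts the two sequences by $k_-/p$ and $k_+/p$. By \eqref{eq:W}, it can be discontinuous only at the $z_n$ with $-k_-/p\le n<0$ and the $w_n$ with $-k_+/p\le n<0$. So $S$ has at most $(m-1)/p$ discontinuities. Since $S^p$ has $m-1$, equality holds. This is case (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reversal}]
Suppose that $C(T)\ne\langle T\rangle$, and take $\phi$ from Proposition \ref{prop:toSurface}. If $m$ is even, there is a single singularity, which forces the impossible value $f=1$. If $m$ is odd, then $\pi$ is open. For $m=3$ the points $P_\pm$ are regular and cannot be fixed.

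For odd $m\geq5$ the component is hyperelliptic. Modulo two, $h$ is the class of a symmetric arc through one Weierstrass point, the center of the polygon. This class determines the point, since two such classes differ by the nonzero class of a pair of Weierstrass points. So $\phi$ fixes a regular point, which is impossible.
\end{proof}

\section{Leaves and Monodromy}

In this section we collect the facts about strata needed for the converse. A \emph{vertical leaf} of a stratum consists of the surfaces reached from a given one by varying the imaginary periods and rescaling the real periods. Horizontal leaves are defined symmetrically.

\begin{lem}\label{lem:dense}
In a connected finite cover of a stratum component, every vertical leaf and every horizontal leaf is dense. In particular, a nonempty open union of vertical leaves is the whole space.
\end{lem}
\begin{proof}
By \cite[Theorem 1.5]{SSWY}, attributed there to Eskin, Mirzakhani and Mohammadi, every weak-unstable leaf of an $SL_2(\mathbb R)$-orbit closure is dense. This gives the statement in the component itself.

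For a finite cover, which we may take to be regular, every nonempty closed union of leaves therefore projects onto the base. Since the fibers are finite, there is a minimal such set. Its translates under the deck group cover the space, and any two are equal or disjoint. By connectedness there is only one.
\end{proof}

The lemma also applies to strata of quadratic differentials, through their orientation double covers.

Consider the universal cover of a stratum component, and identify homology groups along it. Let $E=H_1(X\setminus\Sigma)$ and let $R$ be its radical, so that $E/R=H_1(X)$. Let $\V\subset E$ be the set of cores of the one-cylinder surfaces in this cover, with all marked points on the boundary of the cylinder. It is nonempty \cite{KZ,Zorich} and invariant under monodromy. The Dehn twist in a cylinder belongs to the monodromy group, since it is realized by shearing the cylinder.

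On a one-cylinder surface with core $\gamma$, each boundary saddle connection $s$ is crossed by a cylinder whose core $e_s$ meets $\gamma$ once. The classes $\gamma$ and $e_s$ form a basis of $E$. Twisting shows that all $e_s+n\gamma$ belong to $\V$. It follows that the graph on $\V$ which joins classes with odd intersection number is connected.

\begin{lem}\label{lem:mono}
Let $\Gamma$ be the group of automorphisms of $E$ which preserve the intersection form and fix $R$ pointwise.
\begin{enumerate}[(1)]
\item The monodromy group contains every element of $\Gamma$ congruent to the identity modulo two. Hence $\V$ contains every class which is primitive in $E/R$ and congruent modulo two to an element of $\V$.
\item In a nonhyperelliptic component of genus at least three, the monodromy group contains the stabilizer of $q$ in $\Gamma$. Modulo two, $\V$ consists of all vectors outside $R$ with $q=1$.
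\end{enumerate}
\end{lem}
\begin{proof}
A \emph{vanishing lattice} is a spanning set which is a single orbit of the group generated by its transvections and contains two elements with intersection number one. Janssen \cite{Janssen} proved that over $\Z$ this group contains the level two congruence subgroup, which here is the group in (1). The orbit of $\gamma$ under the twists in $\gamma$ and the $e_s$ is a vanishing lattice, so (1) follows.

Janssen also proved the following over $\F_2$; see \cite{Baraglia} for a summary. If $q=1$ on a vanishing lattice and six of its elements have intersection graph $E_6$, then the lattice and its group are as described in (2). The reduction of $\V$ is a vanishing lattice because its graph is connected.

By Guti\'errez-Romo \cite{GR}, the monodromy of a nonhyperelliptic component on $H_1(X;\F_2)$ is the orthogonal group of $q$ if all zeros have even order, and the symplectic group otherwise. So $\V$ projects onto all vectors with $q=1$, or onto all nonzero vectors. The graph $E_6$ defines the six-dimensional form of Arf invariant one. This form embeds in every nondegenerate form of larger dimension, and the nonhyperelliptic spin components of genus three are odd. Hence $\V$ contains the required six elements.
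\end{proof}

\begin{cor}\label{cor:pairs}
Let $X\in\mathcal C$, with $g\ge3$. Let $h$ be a primitive class whose boundary gives the same list of pairs $(k,e)$ as $h_\pi$. Then $(X,h)$ is joined by a path to $(X_\lambda,h_\pi)$ in each of the following cases:
\begin{enumerate}[(1)]
\item $\mathcal C$ is nonhyperelliptic, and the values of $a_1$ agree if they are defined;
\item $\mathcal C$ is hyperelliptic, $\pi$ is closed, and modulo two the classes correspond to sets of Weierstrass points of the same size.
\end{enumerate}
\end{cor}
\begin{proof}
Components remain connected when the singularities are labeled \cite{Boissy}. So we may assume that the two classes lie on the same surface and have the same boundary. The group in Lemma \ref{lem:mono}(1) is transitive on the primitive classes with this boundary and a given reduction modulo two. It therefore suffices to work over $\F_2$. Case (2) follows because the monodromy permutes the Weierstrass points arbitrarily when there are two zeros; we use, and assert, case (2) only for two zeros.

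In case (1), view $h$ as a linear form on $E$ and use Lemma \ref{lem:mono}(2). If $h|_R=q|_R=0$, then $a_1=a_0+q(h)$ and Witt's theorem applies. If $h|_R=0\neq q|_R$, the group induces the full symplectic group, which is transitive on nonzero vectors. If $h|_R=q|_R\neq0$, the same symplectic group is transitive on the forms $q+h$ with a given Arf invariant.

In the remaining case there is $z\in R$ with $q(z)=0$ and $h(z)=1$. The maps $x\mapsto x+\xi(x)z$, for $\xi\in(E/R)^*$, then add an arbitrary $\xi$ to $h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Sufficiency}\label{sec:suff}

By Proposition \ref{prop:toIET}, it suffices to find a $p$-symmetric pair in $\U$ for each admissible $p$.

\begin{lem}
If $p$ is visible, then $\U$ contains a $p$-symmetric pair.
\end{lem}
\begin{proof}
In case (i), the $m-1$ points $S^{-j}\beta$, where $0\le j<p$ and $\beta$ is a discontinuity of $S$, are distinct and nonzero. So the permutation of $S^p$ is unchanged by small perturbations of $S$. By \cite{Keane} we may assume that $S$ satisfies the IDOC. Then $S^p$ does too, and Proposition \ref{prop:toSurface} applies. Case (ii) follows from Lemma \ref{lem:M}.

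Consider case (iii). The quotient by an involution $\tau$ of the stated kind lies in $\mathcal Q(4)$, $\mathcal Q(4,-1^4)$ or $\mathcal Q(4,-1^8)$. The first stratum is empty \cite{MS}, and the last gives the hyperelliptic component, which is even. So the quotient lies in $\mathcal Q(4,-1^4)$, which is connected \cite{Lanneau}.

The points of this stratum whose double cover $X$ carries a class $h$ with $\tau h=-h$ and $(X,h)\in\U$ form an open union of vertical leaves. It is nonempty by Lemma \ref{lem:M}, and so it is everything by Lemma \ref{lem:dense}. Apply this to a double cover of $Y\in\mathcal H(2)$ with $q(\eta)=1$, equipped with the involution $\tau$ of Section \ref{sec:nec}. The $(-1)$-eigenspace of $\tau$ is four-dimensional, so it equals $\nu^*H_1(Y;\Q)$. Thus $h$ is fixed by the deck transformation.
\end{proof}

From now on $p$ is hidden. We first choose a cyclic cover with the right invariants. We then use Dehn twists in parallel cylinders to remove the noninvariant part of $h$. Hooper and Weiss \cite{HW} and Winsor \cite{Winsor} use rationally independent circumferences to twist parallel cylinders independently along rel orbits. Our argument is an arithmetic counterpart, with coprime intersection numbers in place of rational independence.

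\subsection*{The cover}
Fix a partition as in Definition \ref{def:hidden}. It prescribes a stratum of genus $g'$, with one point of multiplicity $k/p$ for each element of $F$ and one point of multiplicity $k$ for each block. Call this set of points $\Sigma'$. A block has $k\ge2$, so $g'\geq2$. We consider connected cyclic covers $\nu:X\to Y$ of degree $p$ over this stratum, branched at the $f$ points coming from $F$. Let $\phi$ generate the deck group.

\begin{defi}
A \emph{good family} on $X$ consists of a horizontal cylinder core $c$ and a $\phi$-invariant set $\{c_j\}_{j\in J}$ of horizontal cores such that:
\begin{enumerate}[(1)]
\item the \emph{good vector} $v=(1-\phi)c\in H_1(X)$ is nonzero and lies in the rational span of the $c_j$;
\item for each $j$, the classes $\nu_*c$ and $\nu_*c_j$ are independent in $H_1(Y;\Q)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cover}
There is such a cover with $X\in\mathcal C$ which carries a good family and an invariant class $h_0$, such that $(X,h_0)$ is joined by a path to $(X_\lambda,h_\pi)$. If $p=2$, we can arrange that one of the following holds:
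\begin{enumerate}[(A)]
\item $Y$ lies in a nonhyperelliptic component;
\item $g'=2$ and $f>0$;
\item $f=0$, $Y$ lies in a hyperelliptic component, and $\eta$ corresponds to a pair of Weierstrass points, all the others being regular.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{KZ}, components are distinguished by hyperellipticity and $a_0$. In genus at least three every stratum has a nonhyperelliptic component, and both values of $a_0$ occur when it is defined.

If $p$ is odd and $a_0$ is defined, we require $Y$ to have parity $a_0+f(p^2-1)/8$. This is possible because (b) fails. If $\mathcal C$ is hyperelliptic, then it has two zeros, $p=2$ and $f=0$, and we take $Y$ hyperelliptic. In the other cases with $p=2$ and $g'\geq3$, we take $Y$ nonhyperelliptic. Every component contains a horizontally periodic surface whose cores span a Lagrangian subspace \cite[Theorem 1.10]{Wright}.

\emph{Suppose that $f=0$.} Take independent horizontal cores $c'_1,\dots,c'_{g'}$ on $Y$, and let $\eta=c'_1+\dots+c'_n$. Choose $n=g'$ if $\mathcal C$ is hyperelliptic. Otherwise choose $n=3$ if $p=2$ and $a_0=1$, which is possible because (c) fails, and choose $n=2$ in all remaining cases. For $p=2$ we have $q(\eta)\equiv n$. In a hyperelliptic component each core passes through two regular Weierstrass points, which gives (C).

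The surface $X$ consists of $p$ copies of the connected surface $Y\setminus\bigcup_{j\le n} c'_j$. Let $c_1,\dots,c_n$ be the lifts leading from one copy to the next. The boundary of a copy gives $(1-\phi)\sum c_j=0$. Some closed curve crosses $c_1$ and $c_2$ once and meets no other lift, so $(1-\phi)c_1\neq0$. Thus $c_1$ and all the lifts of $c'_2,\dots,c'_n$ form a good family.

\emph{Suppose that $f>0$.} Let $P\in\Sigma'$ come from a block. Begin with a surface of the required type in which all the other points are merged into one point $P'$, and whose horizontal cores span a Lagrangian. Make the heights rational, and then move $P'$ vertically by a small irrational amount. The surface remains periodic. Its cores now cut it into two planar pieces $Z\ni P$ and $Z'\ni P'$, and $Z$ has $k(P)+1\geq3$ boundary circles.

Split $P'$ into the prescribed points inside a small disc. This preserves the parity when it is defined \cite{KZ}, and it keeps a nonhyperelliptic component nonhyperelliptic. Choose $f$ nonzero local monodromies with sum zero. This is possible since $f\ge2$, and $f$ is even when $p=2$. Let $\rho_0$ be a class supported in the disc with these monodromies.

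If some core $c'$ has $Z$ on both sides, let $\rho$ be $\rho_0$ plus the dual of $c'$. Otherwise let $\rho=\rho_0$, and let $c'$ be any boundary curve of $Z$. Let $c$ be a lift of $c'$, and let the $c_j$ be all lifts of the cores other than $c'$ which lie between $Z$ and $Z'$.

The preimage of $Z$ consists of $p$ copies of $Z$, and the boundary of one copy shows that $(1-\phi)c$ lies in the span of the $c_j$. The preimage of $Z'$ is connected, so some closed curve crosses $c$ once and misses its other translates. For each $j$, some closed curve on $Y$ crosses $c'$ once and misses $\nu(c_j)$. Cores are never null-homologous, so the family is good.

\emph{The component.} If $\mathcal C$ is nonhyperelliptic, then $X$ has the right parity by Lemma \ref{lem:spin}. If moreover $X$ has only two zeros, then $g'\geq3$ and $Y$ is a nonhyperelliptic curve, so $X$ is one too. Thus $X\in\mathcal C$.

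If $\mathcal C$ is hyperelliptic, write $Y$ as $y^2=xG(x)$ with the form $dx/y$ and $\eta=\{0,\infty\}$. Then $X$ is $w^2=G(t^2)$ with the form $2\,dt/w$, which lies in $\mathcal C$.

\emph{The class.} We apply Corollary \ref{cor:pairs}. In the open case, Lemma \ref{lem:open} supplies $h_0$, since (a) fails. In the closed case it suffices to find an invariant class with a suitable nonzero reduction modulo two, because we may then divide by its odd content.

If $\mathcal C$ is hyperelliptic and $G(x)=0$, the pair $\{0,x\}$ pulls back to $\{\pm\sqrt x\}$. So sets of every even size occur. Otherwise there is a condition only when $a_1=a_0+q(h_0)$ is defined, and we need both values of $q(h_0)$. For odd $p$, winding numbers give $q(\nu^*y)=q(y)$. For $p=2$ they give $q(\nu^*y)=\rho(y)$, and $\nu^*y$ is nonzero modulo two unless $y\equiv0$ or $y\equiv\eta$. In either case both values occur.
\end{proof}

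Let $\mathcal N$ be the universal cover of the component of $Y$. We transport $\rho$, the cover $X$ and all homology classes along $\mathcal N$. Put $H_-=(1-\phi)H_1(X;\Q)$. This is a vector space over $\Q(\zeta)$, where $\phi$ acts as a primitive $p$th root of unity $\zeta$.

\begin{lem}\label{lem:span}
The good vectors of the surfaces in $\mathcal N$ span $H_-$.
\end{lem}
\begin{proof}
Their span $V$ is nonzero and $\phi$-invariant. The form $\{x,y\}=\sum_{a=0}^{p-1}\ip x{\phi^ay}\zeta^a$ depends only on the projections $x_-,y_-$ to $H_-$, and it is nondegenerate there. For integral classes,
\begin{equation}\label{eq:herm}
\{x,y\}\equiv\ip{\nu_*x}{\nu_*y}\pmod{1-\zeta}.
\end{equation}

Let $\V$ now refer to $Y$. Form a graph whose vertices are the cylinders, on surfaces of $\mathcal N$, with class in $\V$ and with $\rho=0$. Join two vertices if their intersection number is nonzero modulo $p$. If $c$ is a lift of a vertex, the lifted Dehn twist preserves $V$ and acts on $H_-$ by $x\mapsto x+\{x,c\}c_-$. Hence $c_-$ belongs to $V$ or is orthogonal to $V$. By \eqref{eq:herm}, the first alternative propagates along edges. It is therefore enough to show that the lifts of the nonisolated vertices span $H_-$, and that these vertices form a connected graph.

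\emph{Spanning.} Take a one-cylinder surface whose core $\gamma'$ has $\rho(\gamma')\neq0$. For suitable $n_s$ the cylinders $e_s+n_s\gamma'$ are vertices. They span $K=\ker\rho\subset H_1(Y\setminus\Sigma';\F_p)$. The cover also has one cylinder, so their lifts together with the invariant class $\nu^*\gamma'$ generate $H_1(X)$.

If $f>0$, then $K$ maps onto $H_1(Y;\F_p)$, so no vertex is isolated and we are done. If $f=0$, the form on $K$ has rank $2g'-2=\dim_{\Q(\zeta)}H_-$. Choose $2g'-2$ vertices with nonsingular intersection matrix modulo $p$. By \eqref{eq:herm}, their lifts give a basis of $H_-$.

\emph{Connectedness.} If $p$ is odd, Lemma \ref{lem:mono}(1) shows that every vector of $K$ outside its radical $R_K$ is represented by a vertex. Any two such vectors have a common neighbor. For $p=2$ we use the three cases of Lemma \ref{lem:cover}.

In case (A), the nonisolated vertices represent the vectors of $K\setminus R_K$ with $q=1$. If $q|_{R_K}\neq0$, they project onto all nonzero vectors of $K/R_K$, and we conclude as before. Otherwise $K/R_K$ is a nondegenerate quadratic space of dimension at least four. It has Arf invariant one if the dimension is four, since then $g'=3$, $f=0$ and $Y$ is odd. By the theorems of Witt and Dieudonn\'e \cite{Taylor}, its orthogonal group is transitive on $\{q=1\}$ and is generated by transvections. These preserve each connected component of the graph, so there is only one.

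In case (B), some branch point is regular on $Y$. Pushing this point around $Y$ lets us add its small loop to any element of $\V$. So the vertices and $\V$ have the same image in $H_1(Y;\F_2)$, and the graph of $\V$ is connected.

In case (C), the nonisolated vertices represent exactly the pairs of Weierstrass points disjoint from $\eta$. Two pairs are joined when they share one point, so this graph is connected too.
\end{proof}

\subsection*{Removing the noninvariant part}
Apply Lemma \ref{lem:dense} to the finite covers of the component of $Y$ which record $\rho$ and the homology of $Y\setminus\Sigma'$ and $X$ modulo $n$. We obtain the following principle.
\begin{quote}
$(*)$ A configuration of horizontal (or vertical) cylinders which occurs in $\mathcal N$ occurs in every nonempty open subset of $\mathcal N$, with the same homology classes modulo $n$.
\end{quote}

Fix an open set $\mathcal B\subset\mathcal N$ which in period coordinates is the product of a convex set of real parts and a convex set of imaginary parts. Apply $(*)$ to a basis from Lemma \ref{lem:span}, taking for $n$ a prime modulo which that basis stays independent. We obtain good families $(c^i,\{c^i_j\})$ on surfaces of $\mathcal B$ whose good vectors $v_i$ form a $\Q$-basis of $H_-$.

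Call $h$ \emph{reachable} if $(X,h)\in\U$ for the cover $X$ of some surface in $\mathcal B$. We seek an invariant reachable class.

\begin{lem}\label{lem:twist}
Let $h$ be reachable, and fix a surface in $\mathcal B$. Let $\gamma'\in\V$ satisfy $\rho(\gamma')\neq0$, and let $n$ be a multiple of $p$. There is an invariant class $\gamma=\nu^*\gamma''$, with $\gamma''\equiv\gamma'\pmod n$, which has the following property. For a horizontal core $c$ on the cover of the fixed surface, put $c(N)=c+N\ip c\gamma\gamma$. Then, for all large $N$ and all integers $n_c$, the class
$$h+\sum_c n_c\ip h{c(N)}\,c(N)$$
is reachable. The $c(N)$ are represented by disjoint curves, and the numbers $\ip h{c(N)}$ are nonzero and have the same sign.
\end{lem}
\begin{proof}
By Lemma \ref{lem:U}, the surfaces of $\mathcal B$ with $(X,h)\in\U$ are those whose real part lies in a certain nonempty open set. By $(*)$, one of them consists of a single vertical cylinder with core $\gamma''\equiv\gamma'$. Replace its imaginary part by that of the fixed surface. The cover now has one vertical cylinder, with core $\gamma$, as well as the horizontal cylinders $c$.

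The $N$th power of the affine Dehn twist in $\gamma$ carries the horizontal cylinders to parallel cylinders with cores $c(N)$. Their slope tends to infinity with $N$. For large $N$, a small horizontal shear makes them vertical while keeping the surface in $\mathcal B$ and the pair in $\U$. Now apply Lemma \ref{lem:U}.
\end{proof}

Add to $h_0$ a general element of $2\nu^*H_1(Y)$, and in the closed case divide by the odd content. This does not change its monodromy orbit, and it ensures that $\ip{h_0}{c^i}\neq0$ for every $i$.

On $H_-$ the inverse of $1-\phi$ is a polynomial in $\phi$. So $v_i$ lies in the rational span of the $(1-\phi)c^i_j$. Choose a positive integer $Q$, divisible by every $(2p\ip{h_0}{c^i})^2$, such that
\begin{equation}\label{eq:Q}
Qv_i\in\sum_j\Z(1-\phi)c^i_j\ \text{ for all $i$},\qquad Q(1-\phi)H_1(X)\subset\sum_i\Z v_i .
\end{equation}
Call a prime \emph{large} if it does not divide $Q$. Call $h$ \emph{clean} if no large prime divides $\nu_*h\in H_1(Y,\Sigma')$. Write $\bar h=\sum_{a=0}^{p-1}\phi^ah$, so that $\ip{\bar h}c=\ip{\nu_*h}{\nu_*c}$.

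\begin{lem}\label{lem:clean}
There is a clean reachable class in $h_0+Q^3H_1(X)$.
\end{lem}
\begin{proof}
The pairs $(X,h\bmod Q^3)$ form a finite cover of $\mathcal C$. By Lemmas \ref{lem:U}, \ref{lem:dense} and \ref{lem:cover}, the image of $\U$ contains the whole component of $(X,h_0\bmod Q^3)$. So there is a reachable $h\equiv h_0\pmod{Q^3}$. The two boundaries have coefficients in $\{0,\pm1\}$, so they are equal, and $h\in h_0+Q^3H_1(X)$. In the open case $h$ is clean because of its boundary.

In the closed case, let $\ell$ be a large prime dividing $\nu_*h$. Some $c=\phi^ac^i$ satisfies $\ell\nmid\ip hc$. Otherwise, by \eqref{eq:Q}, $h$ would be invariant modulo $\ell$. This would give $ph\equiv\bar h\equiv0$, although $h$ is primitive.

Take $\gamma$ and $N$ from Lemma \ref{lem:twist}. Since $\ell$ divides $\ip h\gamma$, it does not divide $\ip h{c(N)}$. The integer $A=\ip{\bar h}{c(N)}$ is a sum of nonzero terms of one sign, so $A\ne0$. Let $t$ be $Q^3$ times the product of the primes other than $\ell$ dividing $A$, and put
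$$h'=h+t\ip h{c(N)}\,c(N).$$
This class is reachable. The class $\nu_*c(N)$ is primitive or $p$ times a primitive class, so $\ell\nmid\nu_*h'$.

Any prime dividing $\nu_*h'$ divides $\ip{\bar h'}{c(N)}=A$. It therefore divides $t$, and so it divides $\nu_*h$. Thus we have removed $\ell$ and introduced no new prime. Since $A\neq0$ we have $\nu_*h\neq0$, so finitely many repetitions give a clean class.
\end{proof}

\begin{lem}\label{lem:step}
Let $h\equiv h_0\pmod Q$ be clean and reachable. For every $i$ and every $t\in\Z$ there is a clean reachable $h'\equiv h_0\pmod Q$ with
$$(1-\phi)h'=(1-\phi)h+tQ^2v_i .$$
\end{lem}
\begin{proof}
We drop the index $i$ and put $a=\ip{h_0}c$. Modulo $Q$ we have $\ip hc\equiv a$ and $\ip{\bar h}c\equiv pa$, so both numbers are nonzero. We claim that $\gamma$ in Lemma \ref{lem:twist} can be chosen so that:
\begin{enumerate}[(1)]
\item no large prime divides both $\ip hc\ip{\bar h}c$ and $\ip h\gamma\ip c\gamma$;
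\item $\delta_{\xi,j}=\ip\xi c\ip{c_j}\gamma-\ip\xi{c_j}\ip c\gamma$ is nonzero for $\xi\in\{h,\bar h\}$ and $j\in J$.
\end{enumerate}
As linear functions of $\gamma''$, both $\ip h\gamma$ and $\ip c\gamma$ are nonzero modulo each large prime. For the first we use that $h$ is clean. So (1) follows from congruences modulo finitely many large primes. Each $\delta_{\xi,j}$ is a nonzero linear function of $\gamma''$, since $\nu_*c$ and $\nu_*c_j$ are independent. So (2) follows from a congruence modulo one further prime.

All these residues have nonzero image in the homology of $Y$. By Lemma \ref{lem:mono}(1), they are realized by some $\gamma'\in\V$ which agrees modulo $2p$ with a given element of $\V$ outside $\ker\rho$. This proves the claim.

We have $\ip\xi{c(N)}=\ip\xi c+N\ip c\gamma\ip\xi\gamma$ and $\ip{\bar h}\gamma=p\ip h\gamma$. A common divisor of $\ip\xi{c(N)}$ and $\ip\xi{c_j(N)}$ divides $\delta_{\xi,j}$. By (1), a large prime $\ell$ divides $\ip\xi{c(N)}$ for at most one residue of $N$ modulo $\ell$. There are two values of $\xi$, and $\ell\geq3$. By (2) and the Chinese remainder theorem, there is an arbitrarily large multiple $N$ of $Q$ such that, for all $\xi$ and $j$,
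\begin{equation}\label{eq:coprime}
\text{no large prime divides both }\ip\xi{c(N)}\text{ and }\ip\xi{c_j(N)} .
\end{equation}

Put $A=\ip h{c(N)}$ and $A_j=\ip h{c_j(N)}$. Since $A\equiv a\pmod Q$ and $a^2\mid Q$, the integer $A/a$ is prime to $Q$. Together with \eqref{eq:coprime}, this shows that $\gcd(A,Q\prod_jA_j)$ divides $a$.

Now twist in $c(N)$ and the $c_j(N)$, using exponents divisible by $Q$. Since $(1-\phi)\gamma=0$, we can add to $(1-\phi)h$ any integral combination of $QAv$ and the $QA_j(1-\phi)c_j$. By \eqref{eq:Q} these combinations include $Q^2(\prod_jA_j)v$. Hence they include $Qav$, and so they include $tQ^2v$.

The resulting class $h'$ is reachable and congruent to $h$ modulo $Q$. The twisting curves and their translates are disjoint, so $\bar h'$ and $\bar h$ have the same intersection numbers with $c(N)$ and the $c_j(N)$. By \eqref{eq:coprime} with $\xi=\bar h$, the class $h'$ is clean.
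\end{proof}

\begin{proof}[Proof of sufficiency for hidden primes]
Take $h$ from Lemma \ref{lem:clean}. Since $h_0$ is invariant, \eqref{eq:Q} gives $(1-\phi)h=Q^2\sum_it_iv_i$ with integers $t_i$. Applying Lemma \ref{lem:step} once for each $i$ produces a reachable class fixed by $\phi$. So $\U$ contains a $p$-symmetric pair, and Proposition \ref{prop:toIET} gives all the required ranks.

For the density statement, restrict $\lambda$ in the definition of $\U$ to the cone over a nonempty open subset of $\Delta_m$. Lemma \ref{lem:U} remains true, and the argument for hidden primes applies unchanged.
\end{proof}

\end{document}
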